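# Hyperfine Spin-Two Mott Insulators: Singlet Transitions at Arbitrary Filling and the Nematic Phases of Atom Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field theory of spin-2 atoms in Mott states, without restricting the on-site wave function. We prove that the dimer and trimer insulators always end in a first-order transition, for every filling and all couplings at which they exist. For two atoms per site we classify all ground states in the quadrant of interactions relevant to rubidium and sodium. Besides the dimer, only a uniaxial and a square biaxial nematic occur. For the rubidium couplings, the first transition is discontinuous and the second is continuous.

## I. Introduction

In a Mott insulator of spinor atoms, the on-site interaction can bind the atoms into singlets, while exchange between sites favors spin order. For spin-one atoms this competition gives a first-order singlet–nematic transition in mean-field theory [1, 2].

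Spin-two atoms can order in ferromagnetic, nematic or cyclic patterns [3, 4]. In nematic condensates, zero-point motion selects a uniaxial state when the spin–spin coupling $b$ is positive, and a square biaxial state when it is negative [5, 6]. Yang and Katsura obtained rigorous lattice results in the ferromagnetic regime and on lines of enlarged symmetry [7]. Zhou and Semenoff introduced the dimer and trimer Mott insulators and estimated their boundaries from trial states [8].

The closest work is that of Snoek, Song and Zhou [9], who solved the full mean-field problem numerically for $\rho=2,3,4$ atoms per site. They found first-order singlet transitions for $\rho=3,4$. For $\rho=2$ they reported a second-order transition from the dimer to a "minimally ordered" nematic $N_2$, built from total spins $F=0,2$ only. It is followed by a "maximally ordered" nematic $N_1$.

In this article we treat the same problem analytically. We determine the order of the dimer and trimer transitions at every filling, and find that the second-order line of Ref. [9] is weakly first order. For $\rho=2$ we identify all ground states in the quadrant $b>0$, $c\le0$, where $c$ is the singlet-pair coupling. The two nematic phases there differ by a broken symmetry, and both contain $F=4$. At strong exchange the square nematic wins, which reverses the selection rule for condensates.

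Section II fixes the model, and Section III recalls its on-site levels. Section IV sets up the variational problem and a criterion for a first-order transition. Section V contains the results and their proofs, and Section VI discusses their scope.

## II. Description of the system

### A. Algebra

We represent the one-atom states by orthonormal real symmetric traceless tensors,
$$
e_1\propto x^2-y^2,\quad e_2\propto xy,\quad e_3\propto yz,\quad e_4\propto zx,\quad e_5\propto 2z^2-x^2-y^2 .
$$
Thus $e_1,e_2$ span $m=\pm2$, $e_3,e_4$ span $m=\pm1$, and $e_5$ is $m=0$. The corresponding boson operators are $\psi_a$. The one-atom spin matrices $f_\alpha$ are imaginary and antisymmetric, with $\operatorname{Tr}f_\alpha^2=10$.

For a traceless Hermitian matrix $X$, let $T(X)=\sum X_{ab}\psi_a^\dagger\psi_b$. Under rotations these matrices split into ranks $k=1,2,3,4$. Even ranks are real, and odd ranks are imaginary. We write $T_A$ for the 24 operators belonging to an orthonormal basis, $\operatorname{Tr}X_AX_B=\delta_{AB}$.

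The odd ranks are spanned by the $SO(5)$ generators $L_{ab}=i(\psi_a^\dagger\psi_b-\psi_b^\dagger\psi_a)$. The dimer operator is $\mathcal D^\dagger=\sum_a(\psi_a^\dagger)^2/\sqrt{10}$. On states with $\rho$ atoms, of which $d$ are not bound in singlet pairs,
$$
\sum_A T_A^2=\tfrac45\rho(\rho+5),\qquad \sum_{a<b}L_{ab}^2=d(d+3)=\rho(\rho+3)-10\,\mathcal D^\dagger\mathcal D. \tag{1}
$$

### B. Mott Hamiltonian

Up to constants, the Hamiltonian of Refs. [8, 9] on a lattice with coordination number $z$ is
$$
\mathcal H=\sum_i h_i-\frac{2K}{z}\sum_{\langle ij\rangle}\sum_A T_{A,i}T_{A,j},\qquad h=\frac b2F^2+5c\,\mathcal D^\dagger\mathcal D. \tag{2}
$$
Here $b$ and $c$ are the couplings $b_L$ and $c_L$ of Ref. [9]. The exchange is $K=zt_0^2/a_L>0$, where $t_0$ is the ordinary hopping amplitude and $a_L$ is the density repulsion.

## III. On-site spectrum

At fixed $\rho$ the levels of $h$ are, up to a constant [4],
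$$
E(d,F)=\tfrac b2F(F+1)-\tfrac c2d(d+3).
$$
The sector $d=2$ contains $F=2,4$. A sector with $d$ divisible by three contains exactly one singlet and no $F=2$ multiplet. For $\rho=3$ the multiplets are $(d,F)=(1,2),(3,0),(3,3),(3,4),(3,6)$.

The *dimer* is the state with $d=0$, for even $\rho$. The *trimer* is the singlet with $d=\rho$, for $\rho$ divisible by three. The dimer or trimer *region* is the set of $(b,c)$ where this state is the nondegenerate ground state of $h$. The trimer region requires $b>0$, and for $\rho\ge6$ it also requires $c>0$.

## IV. Nonzero tunneling

For product states, Cauchy–Schwarz shows that it is optimal to take the same state $\Psi$ on every site. The energy per site is then
$$
\mathcal E(\Psi)=\langle h\rangle-K\,O(\Psi),\qquad O(\Psi)=\sum_A\langle T_A\rangle^2 . \tag{3}
$$
By ground states we mean the global minimizers of $\mathcal E$.

This problem becomes exact at large $z$. The true ground-state energy per site obeys $\min\mathcal E-\mathrm{const}/z\le e\le\min\mathcal E$, with a constant depending only on $\rho,b,c,K$. For the lower bound, symmetrize the state of a site and its neighbors over the neighbors. By the quantum de Finetti theorem [10], its two-site marginal is within $O(1/z)$ in trace norm of a separable state. On separable states, $\frac12(h_i+h_j)-K\sum_AT_{A,i}T_{A,j}$ has expectation at least $\min\mathcal E$.

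Now let $\Psi_0$ be the dimer or trimer in its region. Put $\Delta=h-E_0$, where $E_0$ is its on-site energy. Then $\Psi_0$ is a ground state exactly for $K\le K_c$, where
$$
K_c=\inf_\Psi\ \langle\Delta\rangle/O(\Psi). \tag{4}
$$
For normalized $X$ of rank $k$, define
$$
v_k=\|T(X)\Psi_0\|^2,\qquad \chi_k=\langle T(X)\Psi_0,\Delta^{-1}T(X)\Psi_0\rangle,\qquad K_s=\frac1{4\max_k\chi_k}.
$$
By rotation invariance, $v_k$ and $\chi_k$ depend only on the rank.

**Lemma 1.** *If $K_c<K_s$, the transition is first order: $O$ jumps at $K_c$ from zero to a positive value.*

*Proof.* Let $\eta\perp\Psi_0$ be a small deviation from $\Psi_0$. Then $\langle T_A\rangle=2\operatorname{Re}\langle T_A\Psi_0,\eta\rangle+O(\|\eta\|^2)$. By Cauchy–Schwarz, the lower limit of the ratio in (4) as $\Psi\to\Psi_0$ is $K_s$.

If $K_c<K_s$, the infimum is therefore attained at some $\Psi_c$ with $O(\Psi_c)>0$. For $K>K_c$, comparison with $\Psi_c$ shows that every ground state has $O\ge O(\Psi_c)$. ∎

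**Lemma 2.** *Suppose that $T(X)\Psi_0\neq0$, with $X$ normalized and of rank $k$, is an eigenvector of $\Delta$ with eigenvalue $\Delta_k$. Let $m=\langle\Psi_0,T(X)^3\Psi_0\rangle/v_k$. Then*
$$
K_c\le\frac{\Delta_k}{4v_k+m^2}=\frac{1}{4\chi_k}\,\frac1{1+m^2/4v_k}.
$$

*Proof.* Take $\Psi=\cos\varphi\,\Psi_0+\sin\varphi\,T(X)\Psi_0/\sqrt{v_k}$. The ratio in (4) is at most $\Delta_k/(2\sqrt{v_k}\cos\varphi+m\sin\varphi)^2$. Optimize over $\varphi$. ∎

Lemma 2 is a finite-amplitude form of the familiar cubic-invariant argument for nematics. It does not apply to the leading instability of most trimers, which has no cubic invariant.

## V. Phase diagrams for nonzero tunneling

### A. $\rho=2$: Two particles per site

A normalized two-atom state is $2^{-1/2}\sum C_{ab}\psi_a^\dagger\psi_b^\dagger|0\rangle$, where $C$ is complex symmetric and $\|C\|^2=\operatorname{Tr}C^\dagger C=1$.

**Theorem 1.** *Let $b>0$ and $c\le0$. Up to a phase and a spin rotation, every ground state has the form $C=\operatorname{diag}(s_1,s_2,t,t,w)$ and is of one of three types:*

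| Phase | Amplitudes | Unbroken rotations |
|---|---|---|
| Dimer (D) | all equal | $SO(3)$ |
| Uniaxial nematic (U) | $s_1=s_2>t>w>0$ | $D_\infty$ |
| Square nematic (S) | $s_1>s_2>t>w>0$ | $D_4$ |

*Both U and S have nonzero weight in $F=4$. Type S requires $K>b-c/4$, and type U requires $K<\frac{25}{16}(2b-c)$.*

The main difficulty is to exclude complex states. At $c=0$ the fully polarized cyclic and nematic states have equal energy, so the comparison must be sharp.

*Proof.* In terms of $C$,
$$
\langle F^2\rangle=q(C):=\sum_\alpha\|[f_\alpha,C]\|^2,\qquad 5\langle\mathcal D^\dagger\mathcal D\rangle=|\operatorname{Tr}C|^2 .
$$
The one-body density matrix is $2CC^\dagger$. With $\kappa=4K$ we must therefore maximize
$$
\Phi(C)=V(C)+\kappa\operatorname{Tr}(CC^\dagger)^2,\qquad V(C)=10b\|C\|^2-\tfrac b2q(C)-c|\operatorname{Tr}C|^2 .
$$

A real rank-one projector has $\Phi=4b-c+\kappa$. Adding $\epsilon\mathbb 1$ and normalizing raises this value by $2(6b-4c)\epsilon+O(\epsilon^2)$. Hence the maximum satisfies
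$$
\Phi_*>4b+\kappa. \tag{5}
$$

*Step 1: the modulus of $C$.* Let $C$ be a maximizer. Write its Takagi factorization [11] as $C=WsW^T$, with $W$ unitary and $s=\operatorname{diag}(s_1\ge\dots\ge s_5\ge0)$. As in Lieb's spin-reflection argument [12], we compare $C$ with its modulus
$$
P=WsW^\dagger=P_R+iP_I .
$$
The additional task here is to remove $P_I$. Put $\nu=\|P_I\|^2$ and $g^\alpha=W^\dagger f_\alpha W$.

Since $W^\dagger[f_\alpha,C]\overline W=g^\alpha s+s\,\overline{g^\alpha}$, we have
$$
q(C)=q(P_R)+q(P_I)+\Pi,\qquad \Pi=4\sum_{\alpha,a,b}s_as_b(\operatorname{Re}g^\alpha_{ab})^2 . \tag{6}
$$
The matrix $P_I$ has only ranks 1 and 3, on which $q$ takes the values 2 and 12. Therefore
$$
q(P_I)=12\nu-\sum_\alpha(\operatorname{Tr}Pf_\alpha)^2 .
$$
The five numbers $g^\alpha_{aa}$ sum to zero, so at most four of them have the same strict sign. Cauchy–Schwarz then gives
$$
(\operatorname{Tr}Pf_\alpha)^2=\Big(\sum_as_ag^\alpha_{aa}\Big)^2\le4\sum_as_a^2(g^\alpha_{aa})^2 .
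$$
Thus $q(C)\ge q(P_R)+12\nu$. Using also $\|P_R\|^2=1-\nu$ and $\operatorname{Tr}P_R\ge|\operatorname{Tr}C|$, we obtain
$$
V(P_R)\ge V(C)-4b\nu. \tag{7}
$$

*Step 2: averaging over real states.* Consider the real symmetric matrices
$$
X_\varphi=P_R+\operatorname{Re}(e^{i\varphi}C)=R_\varphi sR_\varphi^T,\qquad R_\varphi=\sqrt2\operatorname{Re}(e^{i\varphi/2}W).
$$
Let $\mathbb E$ denote the average over $\varphi$. By (7),
$$
\mathbb E\operatorname{Tr}X_\varphi^2=\tfrac32-\nu,\qquad \mathbb EV(X_\varphi)=V(P_R)+\tfrac12V(C)\ge\tfrac32V(C)-4b\nu. \tag{8}
$$

The eigenvalues $x_1\ge\dots\ge x_5\ge0$ of $X_\varphi$ are those of
$$
Y_\varphi=s^{1/2}\big[\mathbb 1+\operatorname{Re}(e^{i\varphi}G)\big]s^{1/2},\qquad G=W^TW .
$$
Apply Cauchy interlacing [11] to the principal submatrix with indices $a\ge j$. Since $G$ is unitary, the rows and columns of $|G_{ab}|^2$ sum to one, and
$$
\mathbb E\sum_{a\ge j}x_a^2\le\sum_{a\ge j}s_a^2+\tfrac12\sum_{a,b\ge j}s_as_b|G_{ab}|^2\le\tfrac32\sum_{a\ge j}s_a^2 . \tag{9}
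$$

Set $r=\sum s_a^4$ and $u_a=1+r-2s_a^2$. The $u_a$ are nonnegative and nondecreasing, and $\sum u_as_a^2=1-r$. Summation by parts in (9) gives $\mathbb E\sum u_ax_a^2\le\frac32(1-r)$.

Expanding $\sum_a(x_a^2-s_a^2\sum_bx_b^2)^2\ge0$ gives $\sum x_a^4/\sum x_a^2\ge\sum(1-u_a)x_a^2$. Consequently
$$
\mathbb E\,\frac{\operatorname{Tr}X_\varphi^4}{\operatorname{Tr}X_\varphi^2}\ge\tfrac32r-\nu, \tag{10}
$$
where the ratio is read as zero if $X_\varphi=0$.

By maximality, $V(X_\varphi)+\kappa\operatorname{Tr}X_\varphi^4/\operatorname{Tr}X_\varphi^2\le\Phi_*\operatorname{Tr}X_\varphi^2$. Average this inequality and insert (8), (10) and $\Phi_*=V(C)+\kappa r$. The result is
$$
(\Phi_*-4b-\kappa)\,\nu\le0 .
$$
By (5), $\nu=0$, so $P$ is real. Equation (6) now shows that $P$ is also a maximizer and that $\Pi=0$.

*Step 3: real maximizers.* For a real symmetric traceless $3\times3$ tensor $n$ with $\operatorname{Tr}n^2=1$, define
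$$
M(n)_{ab}=\sqrt6\operatorname{Tr}(ne_ae_b).
$$
These matrices give all directions of rank 2. Rotating $n$ to diagonal form shows that $M(n)$ has eigenvalues
$$
1,\quad-1,\quad\cos(\varphi+2\pi j/3)\quad(j=0,1,2),
$$
where the angle $\varphi$ depends on $n$ and takes all values. In particular $\operatorname{Tr}M(n)^2=7/2$. Since $10-q/2$ equals $10,7,0$ on ranks $0,2,4$,
$$
V(P)=A(\operatorname{Tr}P)^2+B\max_n[\operatorname{Tr}M(n)P]^2,\qquad A=2b-c\ge B=2b .
$$

Suppose that $P$ is not the dimer, and choose a maximizing $n$ with $\operatorname{Tr}M(n)P>0$. Orthogonal conjugation of $P$ changes only the last term. By von Neumann's trace inequality [11], $P$ and $M(n)$ therefore commute and have equally ordered eigenvalues.

The middle eigenvalues $s_2,s_3,s_4$ are paired with the three cosines. Write them as $\bar s+\delta_j$ with $\sum\delta_j=0$. Rotate the vector $\delta$ and the vector of cosines through a common angle in the plane of zero sum. This preserves $\operatorname{Tr}P$, $\operatorname{Tr}P^2$ and $\operatorname{Tr}M(n)P$. It changes $\sum s_a^4$ only through $4\bar s\sum\delta_j^3$, which is largest when the two smaller entries coincide. Hence $s_3=s_4=:t$.

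The optimal eigenvalues of $M(n)$ can now be taken to be $(m_a)=(1,1,-\frac12,-\frac12,-1)$. Put $w=s_5$, $\alpha=\sum s_a$ and $\beta=\sum m_as_a>0$. The vector $s$ maximizes $\kappa\sum s_a^4+A\alpha^2+B\beta^2$ on the unit sphere, so for some $\mu$
$$
\mu s_a-2\kappa s_a^3=A\alpha+B\beta m_a . \tag{11}
$$
Different $m_a$ give different right-hand sides, so $s_2>t>w$. For $a=5$ the right-hand side is at least $B(\alpha-\beta)>0$, so $w>0$.

Because $s_2>t$, the optimal $n$ must have the spectrum $(m_a)$, and so it is a rotation of $-e_5$. A further rotation about $z$ diagonalizes $P$ in the $e_1,e_2$ plane. This gives the stated form of $P$ and its symmetries.

*Step 4: conclusion.* In all three cases $P$ has full rank. Thus $\Pi=0$ implies $\operatorname{Re}g^\alpha=0$, which says that $WW^T$ commutes with every $f_\alpha$. By Schur's lemma $WW^T$ is a phase, and $C=PWW^T$ equals $P$ up to that phase.

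If the $F=4$ weight vanished in U or S, then $s_a$ would be affine in $m_a$. By (11), the three distinct positive numbers $s_2,t,w$ would solve a cubic with no quadratic term. This is impossible, because the roots of such a cubic sum to zero.

Finally let $p=s_1+s_2$. The right-hand side of (11) for $a=1,2$ is
$$
\xi=(A+B)p+(2A-B)t+(A-B)w .
$$
In S we subtract the equations for $a=1,2$. In U we use the second variation along $(1,-1,0,0,0)$. This gives
$$
\text{S: }\ \mu=2\kappa(p^2-s_1s_2),\quad 2\kappa s_1s_2\,p=\xi;\qquad\quad \text{U: }\ 4\kappa s_1^3\le\xi . \tag{12}
$$
In S, $2s_1s_2<1$ gives $\kappa>A+B$. In U, $\xi<5As_1$ and $s_1^2>1/5$ give $\kappa<25A/4$. These are the stated bounds. ∎

The rank-2 nematic tensor is axially symmetric in both ordered phases, consistent with the two equal eigenvalues seen in Ref. [9]. The phases are instead distinguished by the rank-4 order parameter
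$$
|\langle\psi_{m=2}^\dagger\psi_{m=-2}\rangle|=s_1^2-s_2^2 .
$$
This suggests identifying $N_2$ with U and $N_1$ with S. As $K\to\infty$, both atoms occupy the square nematic state $e_1$.

### B. Even $\rho$: The dimer insulator

**Theorem 2.** *For every even $\rho$ and throughout the dimer region, the transition out of the dimer is first order, and*
$$
K_c<\frac{441}{446}K_s,\qquad K_s=\frac{35\min(3b-5c,\ 10b-5c)}{8\rho(\rho+5)} .
$$

*Proof.* The dimer is $SO(5)$ invariant, so $\chi_1=\chi_3=0$. For $k=2,4$, the vector $T(X)\Psi_0$ has $d=2$ and $F=k$. It is an eigenvector of $\Delta$, with $\Delta_2=3b-5c$ or $\Delta_4=10b-5c$.

Expand $\big(\sum_a(\psi_a^\dagger)^2\big)^{\rho/2}|0\rangle$ in occupation numbers $n_a$. The numbers $n_a/2$ follow the Dirichlet-multinomial law with $\rho/2$ trials and five parameters equal to $1/2$. For normalized real traceless $X$, its second and third moments give
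$$
v_k=\frac{2\rho(\rho+5)}{35},\qquad m=\frac29(2\rho+5)\operatorname{Tr}X^3 .
$$
This yields the formula for $K_s$, and
$$
\frac{m^2}{4v_k}=\frac{35}{162}\frac{(2\rho+5)^2}{\rho(\rho+5)}(\operatorname{Tr}X^3)^2>\frac{70}{81}(\operatorname{Tr}X^3)^2 .
$$

For rank 2 take $X=\operatorname{diag}(2,2,-1,-1,-2)/\sqrt{14}$, which has $(\operatorname{Tr}X^3)^2=9/686$. For rank 4 take the cubic invariant $X=\operatorname{diag}(3,-2,-2,-2,3)/\sqrt{30}$, which has $(\operatorname{Tr}X^3)^2=1/30$. In both cases $m^2/4v_k>5/441$, and Lemmas 1 and 2 apply. ∎

For $\rho=2$ we have $K_c<\frac5{16}(3b-5c)$ when $b>0$. Together with Theorem 1, this shows that S is the ground state at strong exchange throughout the quadrant. It also shows that all three phases occur whenever $-b/21\le c\le0$.

### C. $\rho=3,6,9,\dots$: The trimer insulator

**Theorem 3.** *For every $\rho$ divisible by three and throughout the trimer region, the transition out of the trimer is first order. For $c\ge0$,*
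$$
K_c<K_s=\frac{21b}{\rho(\rho+3)} .
$$

*Proof. Step 1: the leading instability.* Put $\sigma=\rho(\rho+3)/7$. The rank-1 generators annihilate $\Psi_0$, so (1) gives $v_3=\sigma/2$. The rank-3 generators preserve $d$ and produce $F=3$. Hence
$$
\chi_3=\frac{\sigma}{12b}=\frac{\rho(\rho+3)}{84b}.
$$

Subtracting the odd ranks from the first identity in (1) gives $9v_4\le\rho(3\rho+25)/10$. Every $F=4$ level lies at least $10b$ above the trimer. Therefore $\chi_4\le\rho(3\rho+25)/900b<\chi_3$.

For rank 2, the pair operator $\sum X_A\otimes X_A$ has eigenvalues $1,-\frac3{14},\frac27$ on pair spins $0,2,4$. Since $\mathcal D\Psi_0=0$, it acts on each pair as $\mathbf f_i\cdot\mathbf f_j/14$. Thus
$$
5v_2=\rho+\frac{\langle F^2\rangle-6\rho}{14}=\frac{4\rho}7 .
$$
For $c\ge0$ this gives $\chi_2\le4\rho/105b<\chi_3$.

Rank 2 can therefore lead only when $\rho=3$ and $c<0$. In that case take the rank-2 matrix $X$ of Section V B. Then $T(X)\Psi_0\propto\mathcal D^\dagger\psi_5^\dagger|0\rangle$, which is an eigenvector of $\Delta$. Its mean occupations are $13/7$ in $e_5$ and $2/7$ in each other mode. Hence $m=\frac{11}7X_{55}\ne0$, and Lemma 2 gives $K_c<K_s$.

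It remains to treat $K_s=1/4\chi_3=3b/\sigma$. All vectors used below lie in the sector $d=\rho$, where $\Delta=bF^2/2$. We set $b=1$.

*Step 2: the quartic coefficient.* Let $L=L_{15}$. This is the rank-3 generator with the tetrahedral symmetry of $xyz$, and $\langle L^2\rangle_0=\sigma$, where $\langle\cdot\rangle_0$ is the expectation in $\Psi_0$. The vector $\zeta=(L^2-\sigma)\Psi_0$ has only even nonzero spins. Define
$$
\Gamma=\langle\zeta,\Delta^{-1}\zeta\rangle,\qquad \Psi\propto\Psi_0+\epsilon L\Psi_0+6\epsilon^2\Delta^{-1}\zeta .
$$
After normalization,
$$
\langle\Delta\rangle=6\sigma\epsilon^2+(36\Gamma-6\sigma^2)\epsilon^4+O(\epsilon^5),
$$
$$
\langle L\rangle=2\sigma\epsilon+(12\Gamma-2\sigma^2)\epsilon^3+O(\epsilon^4).
$$
Since $O(\Psi)\ge\langle L\rangle^2/2$, at $K=K_s$ we obtain
$$
\mathcal E(\Psi)-E_0\le(6\sigma^2-36\Gamma)\epsilon^4+O(\epsilon^5). \tag{13}
$$
It suffices to prove $\Gamma>\sigma^2/6$.

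*Step 3: evaluation of $\Gamma$.* Let $L_x$ be any rank-3 generator normalized like $L$, with $x$ a real unit vector in the spin-3 representation. By the Wigner–Eckart theorem, the spin-$F$ part of $L_x^2\Psi_0$ has squared norm $N_F\pi_F(x)$. Here $\pi_F(x)$ is the spin-$F$ weight of $x\otimes x$, and $N_F$ is independent of $x$.

We know that $N_0\pi_0=\sigma^2$. Also $N_2=0$, because the sector has no $F=2$ multiplet. To find $N_4$ and $N_6$ we use two generators: $L$ and the axial generator $L_0$. Their Clebsch–Gordan weights are:

| | $\pi_0$ | $\pi_2$ | $\pi_4$ | $\pi_6$ |
|---|---|---|---|---|
| $L$ | $1/7$ | $0$ | $6/11$ | $24/77$ |
| $L_0$ | $1/7$ | $4/21$ | $18/77$ | $100/231$ |

Consider $I_x(\varphi)=\langle e^{i\varphi L_x}\Delta e^{-i\varphi L_x}\rangle_0$. Since $\Delta L_x\Psi_0=6L_x\Psi_0$,
$$
I_x(\varphi)=6\sigma\varphi^2+\frac{\varphi^4}4\sum_F\Big[\frac{F(F+1)}2-8\Big]N_F\pi_F(x)+O(\varphi^6). \tag{14}
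$$
We can also compute $I_x$ exactly for both generators.

For $L$, choose the signs of the basis vectors so that $F_z=2L_{12}+L_{34}$. Conjugation adds $2(\cos\varphi-1)L_{12}\pm2\sin\varphi\,L_{52}$ to $F_z$. The rank-3 parts of $L_{12}$ and $L_{52}$ are orthogonal, with squared lengths $1/5$ and $1$ relative to $L$. The three spin components contribute equally by tetrahedral symmetry. Therefore
$$
I_L=6\sigma\big[\sin^2\varphi+\tfrac15(1-\cos\varphi)^2\big]=6\sigma\varphi^2-\tfrac{17}{10}\sigma\varphi^4+\cdots .
$$

The one-atom matrix of $L_0$ is $\operatorname{diag}(-1,2,0,-2,1)/\sqrt5$ in the $m$ basis, and it commutes with $F_z$. Under conjugation, $F_+$ splits into two parts with phases $e^{-3i\varphi/\sqrt5}$ and $e^{2i\varphi/\sqrt5}$. Their sum annihilates $\Psi_0$ at $\varphi=0$, and the same holds for $F_-$. Hence $I_{L_0}\propto1-\cos\sqrt5\varphi$. Fixing the constant from (14),
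$$
I_{L_0}=\tfrac{12}5\sigma(1-\cos\sqrt5\varphi)=6\sigma\varphi^2-\tfrac52\sigma\varphi^4+\cdots .
$$

Comparison with (14) gives two linear equations,
$$
\tfrac{12}{11}N_4+\tfrac{312}{77}N_6=8\sigma^2-\tfrac{34}5\sigma,\qquad \tfrac{36}{77}N_4+\tfrac{1300}{231}N_6=8\sigma^2-10\sigma .
$$
Their solution is
$$
N_4=\tfrac{98}{33}\sigma^2+\tfrac{35}{66}\sigma,\qquad N_6=\tfrac{168}{143}\sigma^2-\tfrac{1302}{715}\sigma .
$$
It follows that
$$
\Gamma=\frac6{11}\frac{N_4}{10}+\frac{24}{77}\frac{N_6}{21}=\frac{898}{5005}\sigma^2+\frac{19}{10010}\sigma>\frac{\sigma^2}6 .
$$
By (13), $K_c<K_s$, and Lemma 1 completes the proof. ∎

As a check, for $\rho=3$ these formulas give $\langle L^4\rangle_0=666/35$. The explicit state $\operatorname{Tr}(\psi^\dagger)^3|0\rangle$ has $|L|=3$ with probability $8/35$ and $|L|=1$ with probability $18/35$, which gives the same value.

### D. The couplings of $^{87}$Rb

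The measured couplings of $^{87}$Rb are compatible with $b>0$ and $c=0$ [13]. For these couplings we can determine the whole sequence of transitions.

**Theorem 4.** *Let $\rho=2$, $b>0$ and $c=0$. There are $K_1<15b/16$ and $K_2>5b/4$ such that the ground state is D for $K<K_1$, U for $K_1<K<K_2$, and S for $K>K_2$. The transition at $K_1$ is first order, and the transition at $K_2$ is continuous.*

*Proof.* Theorem 2 gives the claims about $K_1=K_c$. For an ordered ground state, set $b=1$ and
$$
\theta=t/p<\tfrac12,\qquad\lambda=w/t<1,\qquad y=\kappa t^2,\qquad Z=\kappa p^2=y/\theta^2 .
$$
The equations (11) for $t$ and $w$ read $\mu=2y+5+1/\theta+3\lambda=2y\lambda^2+4+6/\lambda$. Thus
$$
\frac6\lambda-3\lambda=1+\frac1\theta+2y(1-\lambda^2). \tag{15}
$$

By (11) and (12), phase U has $\mu=Z/2+8+4\theta$ and $Z\le8+4\theta$. Phase S has $\mu=2Z-4-2\theta$ and $\kappa(s_1-s_2)^2=Z-8-4\theta>0$. Eliminating $\mu$ and using the normalization gives
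$$
y_U=2\theta-\frac{6\theta^2(1-\lambda)}{1-4\theta^2},\qquad \kappa_U=\frac1\theta+3\lambda-3-4\theta+(4+\lambda^2)y,
$$
$$
y_S=\frac{\theta+(9+3\lambda)\theta^2+2\theta^3}{2(1-\theta^2)},\qquad \kappa_S=\frac1{2\theta}+\frac32\lambda+\frac12-\theta+(3+\lambda^2)y .
$$
In both phases $y\le y_U$.

*Range of $\theta$.* Equation (15) implies $3(1-\lambda)(2+\lambda)/\lambda\ge(1-2\theta)/\theta$. Treating $\lambda\ge2/3$ and $\lambda<2/3$ separately, we find $6(1-\lambda)\ge(1-2\theta)/2\theta$ for $\theta\ge1/6$. In that range
$$
Z\le\frac3{2\theta}+\frac1{1+2\theta}. \tag{16}
$$
Hence S requires $\theta<3/16$.

In U, $\kappa\le Z(\frac12+3\theta^2)$. The bound obtained by inserting (16) is convex in $\theta$ and is below 5 at $\theta=0.21$ and at $\theta=1/2$. So $\theta\ge0.21$ implies $\kappa<5$.

*Monotonicity.* Insert $y_U$ into (15) for $\theta\le0.21$, and $y_S$ for $\theta\le3/16$. In either case the left side minus the right side decreases strictly in $\lambda$ and changes sign on $(0,1)$. This defines a smooth U curve and a smooth S curve, along which
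$$
\Big[\frac6{\lambda^2}+3-4y\lambda+2(1-\lambda^2)\partial_\lambda y\Big]\lambda'=\frac1{\theta^2}-2(1-\lambda^2)\partial_\theta y .
$$
Here $\partial_\lambda y>0$, $\partial_\theta y_S>0$ and $-1.72\le\partial_\theta y_U\le2$. Starting from $6/\lambda-3\lambda\ge1+1/\theta$, we obtain successively these upper bounds:

| Curve | $\lambda$ | $y$ | $\theta^2\lambda'$ | $y'$ |
|---|---|---|---|---|
| U | $0.75$ | $0.42$ | $0.093$ | $2.68$ |
| S | $0.71$ | $0.307$ | $0.072$ | $3.03$ |

It follows that
$$
\theta^2\kappa_U'\le-1+3.63(0.093)+4.57(2.68)\theta^2<0,
$$
$$
\theta^2\kappa_S'\le-\tfrac12+1.94(0.072)+[3.505(3.03)-1]\theta^2<0 .
$$
On the S curve we also have $2\theta^2Z'=-1+3\theta^2\lambda'+2\theta^2(1+y')<0$.

*The transition.* Along the S curve, $Z-8-4\theta$ decreases from $+\infty$ to a negative value at $\theta=3/16$. It therefore has a single zero $\theta_2$, where the two curves meet. Call the coupling at this point $\kappa_2=4K_2$. At $\theta=3/16$, Eq. (15) gives $\lambda>0.68$, and hence $y>0.305$ and $\kappa_S>5.05$. So $\kappa_2>5$.

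Any point of the U curve with $Z=8+4\theta$ has $\theta<3/16$ by (16) and lies on the S curve. It is therefore this same point. Since $Z\to\infty$ on the U curve as $\theta\to0$, U ground states have $\theta\ge\theta_2$, and hence $\kappa\le\kappa_2$. S ground states have $\theta<\theta_2$, and hence $\kappa>\kappa_2$.

By monotonicity, the ground states on both sides approach the common point as $\kappa\to\kappa_2$. In particular $s_1-s_2\to0$. ∎

The common point solves (15) together with $y=y_U=\theta^2(8+4\theta)$. This gives $\theta_2\approx0.183$, $\lambda\approx0.68$ and $K_2\approx1.27\,b$.

## VI. Conclusions

The mean-field transitions out of the spin-2 dimer and trimer insulators are first order at every filling. For dimers the cause is a cubic invariant. For trimers it is usually a negative quartic coefficient, which we obtained in closed form. For two atoms per site with $b>0$ and $c\le0$, every ordered ground state is a uniaxial or a square nematic. At the rubidium couplings these are separated by a single continuous transition that breaks the axial symmetry.

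The theorems concern the variational problem (3), which gives the exact energy of the Mott Hamiltonian as $z\to\infty$. They do not prove long-range order at $z=6$, where intersite fluctuations may compete with the weak selection of the square nematic. They also leave unchanged the estimate of Ref. [9] that superfluidity may intervene first in rubidium. The classification for $\rho=2$ outside the stated quadrant, and the singlet insulators with $0<d<\rho$, are not treated here.
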